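\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rs}{\mathrel{|\!|}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Mat}{\mathbb M}
\newcommand{\ens}{\mathbf e}
\newcommand{\fam}{\mathbf f}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\quad}
\title{\huge Relative entropy and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donald defined a relative entropy on a von Neumann algebra
$M\subseteq B(H)$ by extending the two states to $B(H)$, and proved in
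1986 that it equals Araki's when $M$ is injective. We prove the
converse. For a faithful pair of finite entropy, the two agree exactly
when the Connes cocycle generates an injective subalgebra. On a
$\sigma$-finite non-injective algebra they differ on an open dense set
of such pairs. The same holds for the supremum of the entropies of
restrictions to matrix algebras. A spectral bound and separating projections
show that both quantities regularize to Araki's entropy, so additivity
also characterizes injectivity. For Holevo information, superadditivity
makes the gap grow linearly on tensor powers. In the C*-algebraic
setting we obtain a characterization of nuclearity.
\end{abstract}

\section*{Introduction}
For density operators on a Hilbert space $H$, Umegaki's relative entropy is
\[
 S(\rho\rs\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma).
\]
There are two classical ways of passing from this formula to a
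von Neumann algebra $M\subseteq B(H)$. Araki \cite{Araki} works inside
$M$, with the relative modular operator. Donald \cite{D86,D87} works in
$B(H)$: he extends Umegaki's entropy to non-normal states by
semicontinuity, and then minimizes over all extensions of the two given
states. He proved that the two constructions agree on normal states of
injective algebras.

This leaves the question whether they agree on every von Neumann
algebra. The injective case is still the one recorded in Longo's recent
account \cite{Longo}, and we know of no earlier example in which the two
entropies differ. In this paper we answer the question completely:
\emph{they agree on $M$ if and only if $M$ is injective}. We also
determine the faithful pairs for which equality holds.

Donald's entropy is the largest monotone lower semicontinuous extension
of Umegaki's entropy from matrix algebras. There is also a smallest one;
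such extremal extensions are studied in general by Gour and Tomamichel
\cite{GT}. Our results apply to both. Thus monotonicity and
semicontinuity determine the relative entropy on $M$ from its matrix
values precisely when $M$ is injective.

Longo \cite{Longo} proved that monotonicity,
additivity, superadditivity and lower semicontinuity characterize
Araki's entropy on all algebras. His proof, which builds on Matsumoto
\cite{Mats} and Wilming--Gallego--Eisert \cite{WGE}, compares a
divergence on tensor powers with order bounds from above and with
separating projections from below. Superadditivity carries an estimate
on one algebra to all its tensor powers. We use his lower comparison and a
spectral upper bound for the two
extremal extensions, for which the tensor axioms are not available in
advance. The two comparisons show that each extension equals Araki's
entropy exactly when it is additive. The superadditivity argument shows
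that, for ensembles of states, no regularization can close the gap.

Injectivity itself is detected by the approximate
recovery theorem for general algebras \cite{FHSW,FH,JL}. We combine it
with the theory of sufficient subalgebras of Petz and Jen\v cov\'a
\cite{Petz,JP}. Related obstructions to dimension reduction, for
ensembles on matrix algebras of growing size, were found recently in
\cite{WCDHW,SZ}.

The main results are stated in Section~1 and proved in Sections~2--4.
Section~5 treats ensembles, and Section~6 treats C*-algebras.

\section{Setting, statements, and plan of the proof}

\subsection{States, maps, and injectivity}
Until Section~6, states of von Neumann algebras are normal unless stated
otherwise. Distances between them are taken in the predual norm. We
write UCP for unital completely positive, $\varphi\Phi$ for
$\varphi\circ\Phi$, and $\Mat_k$ for the $k\times k$ matrices.
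Logarithms are natural.

Araki's entropy is denoted by $S$. For faithful states with natural-cone
vectors $\xi_\varphi,\xi_\psi$, it is
\[
 S(\varphi\rs\psi)=-\langle\xi_\varphi,\log\Delta_{\psi,\varphi}\,\xi_\varphi\rangle .
\]
It is monotone under normal UCP maps, additive on product pairs, jointly
convex and jointly lower semicontinuous \cite{Araki,Kosaki,OP}.

We use the following standard facts \cite{Connes,EL,BO,Tak}.
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=*]
\item $M$ is injective if and only if there are nets of normal UCP maps
$\Psi_i:M\to\Mat_{k_i}$ and $\Phi_i:\Mat_{k_i}\to M$ such that
$\Phi_i\Psi_i\to\mathrm{id}_M$ pointwise ultraweakly.
\item Type I algebras are injective. Injectivity passes to corners,
images under normal homomorphisms, finite direct sums and spatial tensor
products. It also passes to the algebra generated by an upward directed
family of injective subalgebras.
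\item An injective algebra with separable predual is generated by two
self-adjoint elements. This follows from Connes' theorem and
\cite{Pearcy,SS,Wogen,Willig}.
\end{enumerate}

\subsection{The entropies to be compared}
For states $\varphi,\psi$ of $M$ put
\begin{align}
 S^-(\varphi\rs\psi)&=\sup_{k,\Phi}S(\varphi\Phi\rs\psi\Phi),\label{eq:minus}\\
 S^+(\varphi\rs\psi)&=\sup_{\varepsilon>0}\ \inf_{k,\Psi,\rho,\sigma}
 \bigl\{S(\rho\rs\sigma):\ \|\rho\Psi-\varphi\|<\varepsilon,\
 \|\sigma\Psi-\psi\|<\varepsilon\bigr\}.\label{eq:plus}
\end{align}
Here $\Phi:\Mat_k\to M$ and $\Psi:M\to\Mat_k$ are normal UCP maps, and
$\rho,\sigma$ are states of $\Mat_k$. Lemma~\ref{lem:donald} shows that
\emph{$S^+$ is Donald's entropy}. One always has $S^-\le S\le S^+$.

Let $\mathcal P(M)$ be the set of pairs of faithful states with
$S(\varphi\rs\psi)<\infty$, with the norm topology.

\begin{theorem}[Characterization of injectivity]\label{thm:main}
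For a von Neumann algebra $M$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $M$ is injective.
\item $S^+(\varphi\rs\psi)=S(\varphi\rs\psi)$ for all states
$\varphi,\psi$ of $M$.
\item $S^-(\varphi\rs\psi)=S(\varphi\rs\psi)$ for all states
$\varphi,\psi$ of $M$.
\item $S^+(\varphi^{\otimes n}\rs\psi^{\otimes n})=nS^+(\varphi\rs\psi)$
for all such states and all $n$.
\item $S^-(\varphi^{\otimes n}\rs\psi^{\otimes n})=nS^-(\varphi\rs\psi)$
for all such states and all $n$.
\end{enumerate}
If $M$ is $\sigma$-finite and not injective, then $S^-<S<S^+<\infty$ on
an open dense subset of $\mathcal P(M)$.
\end{theorem}

The theorem rests on two more precise statements. For a finite family
$\fam=(\varphi_x)$ of faithful states, let $M_\fam$ be the von Neumann
subalgebra generated by the Connes cocycles
$[D\varphi_x:D\varphi_y]_t$, $t\in\R$. This is the minimal sufficient
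subalgebra of the family \cite{JP}.

\begin{theorem}[A single pair]\label{thm:pair}
For $\fam=(\varphi,\psi)\in\mathcal P(M)$,
\[
 S^+(\varphi\rs\psi)=S(\varphi\rs\psi)
 \iff M_\fam\text{ is injective}
 \iff S^-(\varphi\rs\psi)=S(\varphi\rs\psi).
\]
\end{theorem}

\begin{theorem}[Tensor powers]\label{thm:tensor}
Let $\varphi,\psi$ be arbitrary states of $M$ and let
$s=S(\varphi\rs\psi)\in[0,\infty]$. Then
\begin{equation}\label{eq:oneshot}
 S^+(\varphi\rs\psi)\le s+\log(1+s)+4,
\end{equation}
and
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}\frac1nS^+(\varphi^{\otimes n}\rs\psi^{\otimes n})
 =\lim_{n\to\infty}\frac1nS^-(\varphi^{\otimes n}\rs\psi^{\otimes n})=s.
\end{equation}
\end{theorem}

\begin{remark}[An explicit pair]
Let $M=L(\mathbb F_2)$, with trace $\tau$. Choose bounded self-adjoint
elements $a,b$ generating the abelian subalgebras of the two free
generators. Let $\psi$ and $\varphi$ have densities proportional to
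$e^a$ and $e^b$. Up to scalars the cocycle is $e^{itb}e^{-ita}$. Hence
the unitaries $e^{ita}$ normalize $M_\fam$, and together with $M_\fam$
they generate $M$. An injective algebra and an abelian group of
normalizing unitaries generate an injective algebra
\cite[Section~6]{Connes}. Since $M$ is not injective, neither is
$M_\fam$, and $S^-<S<S^+$ for this pair.
\end{remark}

\begin{remark}[The role of additivity]
Taking product maps in \eqref{eq:minus} shows that $S^-$ inherits
superadditivity for product second states from matrix algebras. It is
also monotone and lower semicontinuous. So $S^-$ satisfies all the
axioms of \cite[Theorem~1.1]{Longo} except additivity, and it equals $S$
on every injective algebra. Additivity therefore cannot be dropped from
that theorem, even if the values on injective algebras are prescribed.
\end{remark}

\subsection{Plan of the proof}
Section~2 identifies $S^+$ with Donald's entropy. Section~3 proves
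Theorem~\ref{thm:tensor}, which reduces (d) and (e) to (b) and (c). In
Section~4 we show that either equality $S^\pm=S$ produces maps through
matrix algebras that almost fix both states. Their limit is the identity
on $M_\fam$, and this gives Theorem~\ref{thm:pair}. It then remains to
find, in any non-injective algebra, a pair whose cocycle generates a
non-injective subalgebra.

\section{The two extensions and their elementary properties}

We recall Donald's definition \cite{D86}, with his sign reversed. Let
$\widehat S$ be the largest weak* lower semicontinuous function on pairs
of states of $B(H)$, normal or not, that is bounded above by Umegaki's
entropy on pairs of density operators. It is convex, since Umegaki's
entropy is. Donald's entropy of $(\varphi,\psi)$ on $M\subseteq B(H)$ is
the infimum of $\widehat S$ over all pairs of extensions to $B(H)$.

\begin{lemma}[Donald's entropy]\label{lem:donald}
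For normal states of $M\subseteq B(H)$, Donald's entropy equals $S^+$.
In particular, $S^+(\rho|_M\rs\sigma|_M)\le S(\rho\rs\sigma)$ for all
density operators $\rho,\sigma$ on $H$.
\end{lemma}
\begin{proof}
\step{Step 1: describe the epigraph.}
Let $\mathcal C$ be the convex set of triples $(\rho|_M,\sigma|_M,r)$,
where $\rho,\sigma$ are density operators and $S(\rho\rs\sigma)\le r<\infty$.
The state space of $B(H)$ is weak* compact. Hence the infimum in
Donald's definition is attained, and restriction to $M$ maps the
epigraph of $\widehat S$ onto the weak* closure of $\mathcal C$. The
points of this closure with normal states form the weak closure of
$\mathcal C$ in $M_*\times M_*\times\R$. By convexity this is also the
norm closure.

\step{Step 2: compare with matrix algebras.}
By \eqref{eq:plus}, the epigraph of $S^+$ is the norm closure of the set
$\mathcal C'$ of triples $(\rho\Psi,\sigma\Psi,r)$, where
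$\Psi:M\to\Mat_k$ is normal UCP and $r\ge S(\rho\rs\sigma)$.

Such a map has the form $\Psi(x)=V^*(x\otimes1)V$ with $V$ an isometry.
So it extends to a normal UCP map on $B(H)$, and monotonicity gives
$\mathcal C'\subseteq\mathcal C$.

Conversely, let $\rho,\sigma$ be density operators on $H$. For a
finite-rank projection $q$ and a unit vector $v\in qH$ put
\[
 \Psi(x)=qxq,\qquad \rho_q=q\rho q+\operatorname{Tr}(\rho(1-q))\pr v,
\]
and define $\sigma_q$ in the same way. Monotonicity gives
$S(\rho_q\rs\sigma_q)\le S(\rho\rs\sigma)$. As $q\uparrow1$, we have
$\rho_q\Psi\to\rho|_M$ and $\sigma_q\Psi\to\sigma|_M$ in norm. Thus
$\mathcal C$ and $\mathcal C'$ have the same closure.
\end{proof}

\begin{lemma}[Basic properties]\label{lem:basic}
The functions $S^\pm$ are monotone under normal UCP maps, are jointly
norm lower semicontinuous, and satisfy $S^-\le S\le S^+$. If $\varphi$
and $\psi$ are supported on a projection $p$, then $S^\pm$ and $S$ are
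unchanged by restricting both states to $pMp$.
\end{lemma}
\begin{proof}
Monotonicity follows by composing maps in \eqref{eq:minus} and
\eqref{eq:plus}. The function $S^-$ is a supremum of lower
semicontinuous functions, and $S^+$ has closed epigraph. Monotonicity of
$S$ gives $S^-\le S$. Together with lower semicontinuity it gives
$S\le S^+$. For the last claim, apply monotonicity to the maps
$x\mapsto pxp$ and $y\mapsto y+\varphi(y)(1-p)$, which exchange the two
pairs, as in \cite[Section~4.4]{Longo}.
\end{proof}

The same argument gives $S^-\le D\le S^+$ for every monotone, jointly
lower semicontinuous divergence $D$ that equals Umegaki's entropy on
matrix algebras.

\section{The two comparisons on tensor powers}

\subsection{First comparison: spectral layers}
In \cite{Longo}, the upper comparison replaces $\varphi^{\otimes n}$ by
a nearby state that satisfies one order bound. Returning to
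$\varphi^{\otimes n}$ requires superadditivity, which we do not have for
$S^+$. Instead we cut $\xi_\varphi$ into spectral layers. The averaging over the modular parameter is
a continuous form of the pinching method of Hiai and Petz \cite{HP}.

\begin{proof}[Proof of \eqref{eq:oneshot}]
\step{Step 1: reduce to faithful states.}
We may assume $s<\infty$. Then the support of $\varphi$ lies under that
of $\psi$, so by Lemma~\ref{lem:basic} we may take $\psi$ faithful. The
states $(1-t)\varphi+t\psi$, $0<t<1$, are faithful and have entropy at
most $s$ relative to $\psi$. By lower semicontinuity of $S^+$, it is
enough to treat faithful $\varphi$.

Let $M$ act in standard form on $H$, and put
\[
 \xi=\xi_\varphi,\qquad \eta=\xi_\psi,\qquad K=-\log\Delta_{\psi,\varphi}.
\]
Then $\eta=e^{-K/2}\xi$ and $\langle\xi,K\xi\rangle=s$. Conjugation by
$e^{-itK}$ implements the modular group of $\psi$ on $M$. Hence every
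vector $e^{itK}\eta$ represents $\psi$.

\step{Step 2: construct an extension of $\psi$.}
Let $E_r$ be the spectral projection of $K$ for $[r,r+1)$, and set
\[
 \sigma=\frac1{e-1}\int_\R e^{-r}\pr{E_r\xi}\,dr .
\]
With $g(y)=e^{y/2}1_{[0,1)}(y)$ we have $e^{-r/2}E_r\xi=g(K-r)\eta$.
For $\zeta\in H$, the function $r\mapsto\langle\zeta,g(K-r)\eta\rangle$
is the convolution of an $L^2$ function with a finite measure.
Plancherel's theorem gives
\[
 \int_\R|\langle\zeta,g(K-r)\eta\rangle|^2\,dr
 =\int_\R|\widehat g(t)|^2\,|\langle\zeta,e^{itK}\eta\rangle|^2\,dt,
\]
where $\widehat g$ is the unitary Fourier transform. Since
$\|\widehat g\|_2^2=\|g\|_2^2=e-1$, the operator $\sigma$ is an average
of the projections $\pr{e^{itK}\eta}$ against a probability measure. It
is therefore a density operator extending $\psi$. By
Lemma~\ref{lem:donald}, applied with $\rho=\pr\xi$,
\[
 S^+(\varphi\rs\psi)\le-\langle\xi,\log\sigma\,\xi\rangle .
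\]

\step{Step 3: split $\sigma$ into orthogonal layers.}
Write $\sigma=\int_0^1\sigma_r\,dr$, where
\[
 \sigma_r=\frac1{e-1}\sum_{j\in\mathbb Z}e^{-(j+r)}\pr{E_{j+r}\xi}.
\]
Apply operator concavity to $\log(\,\cdot+\varepsilon)$ and let
$\varepsilon\downarrow0$. This gives
\[
 -\langle\xi,\log\sigma\,\xi\rangle
 \le\int_0^1-\langle\xi,\log\sigma_r\,\xi\rangle\,dr .
\]
Fix $r\in[0,1)$ and put $p_j=\|E_{j+r}\xi\|^2$. The vectors
$E_{j+r}\xi$ are orthogonal and have sum $\xi$. The nonzero ones are
eigenvectors of $\sigma_r$, with eigenvalues $e^{-(j+r)}p_j/(e-1)$. As
$j+r\le K$ on the range of $E_{j+r}$,
\begin{equation}\label{eq:layers}
 -\langle\xi,\log\sigma_r\,\xi\rangle\le\log(e-1)+s-\sum_jp_j\log p_j .
\end{equation}

\step{Step 4: bound the entropy of the layers.}
We have $\|e^{-K/2}\xi\|=1$, and $y\le e^{y-1}$ for all real $y$. So the
negative part of $K$ has expectation at most $1/e$ in $\xi$, and
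$\langle\xi,|K|\xi\rangle\le s+1$. Consequently
$\sum_jp_j|j|\le m:=s+3$. Compare $(p_j)$ with the distribution
proportional to $e^{-|j|/m}$, whose normalizing constant is at most
$1+2m$. Nonnegativity of classical relative entropy gives
\[
 -\sum_jp_j\log p_j\le1+\log(2s+7)\le1+\log7+\log(1+s).
\]
Since $\log(e-1)+1+\log7<4$, inequality \eqref{eq:layers} proves
\eqref{eq:oneshot}.
\end{proof}

Applied to the $n$th tensor power, this yields
\[
 ns\le S^+(\varphi^{\otimes n}\rs\psi^{\otimes n})\le ns+\log(1+ns)+4,
\]
which proves the first limit in \eqref{eq:limit}.

\subsection{Second comparison: separating projections}
We need the following known estimate. It comes from \cite{PW,FGR}, and a
direct proof is given in \cite[Appendix~A]{Longo}.

\begin{proposition}[Separation]\label{prop:sep}
Let $M$ be $\sigma$-finite, let $\varphi\le C\psi$ for a finite $C$, and
let $R<S(\varphi\rs\psi)$. There are projections $Q_n\in M^{\otimes n}$
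such that $\varphi^{\otimes n}(Q_n)\to1$ and
$\psi^{\otimes n}(Q_n)\le e^{-nR}$ for all large $n$.
\end{proposition}

\begin{proof}[Proof of the second limit in \eqref{eq:limit}]
The upper bound is $S^-\le S$. For the lower bound we pass to the corner
supporting both states, so that $M$ is $\sigma$-finite.

First let $\varphi\le C\psi$. Take $R<s$ and $Q_n$ as above, and use the
UCP map $\Mat_2\to M^{\otimes n}$ given by
$a\mapsto a_{11}Q_n+a_{22}(1-Q_n)$. The formula for the relative entropy
of two binary distributions gives
\[
 S^-(\varphi^{\otimes n}\rs\psi^{\otimes n})
 \ge nR\,\varphi^{\otimes n}(Q_n)-\log2
\]
for large $n$. Divide by $n$, let $n\to\infty$, and then let
$R\uparrow s$.

In general, following \cite[Section~4.3]{Longo}, put
$\psi_t=(1-t)\psi+t\varphi$. The map $x\mapsto(1-t)x+t\varphi(x)1$
carries $(\varphi,\psi)$ to the dominated pair $(\varphi,\psi_t)$.
Monotonicity under its tensor powers gives
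\[
 \liminf_n\frac1nS^-(\varphi^{\otimes n}\rs\psi^{\otimes n})
 \ge S(\varphi\rs\psi_t).
\]
Let $t\downarrow0$ and use lower semicontinuity of $S$. This completes
the proof of Theorem~\ref{thm:tensor}.
\end{proof}

\section{Proof of the characterization}

\subsection{Maps through matrix algebras}
Call $T:M\to M$ \emph{matricial} if $T=\Phi\Psi$ for normal UCP maps
$\Psi:M\to\Mat_k$ and $\Phi:\Mat_k\to M$. These maps form a convex set,
as one sees by using block diagonal matrices. For a finite family
$\fam=(\varphi_x)$ of states put
\begin{equation}\label{eq:delta}
 \delta(\fam)=\inf_{T\text{ matricial}}\ \max_x\|\varphi_xT-\varphi_x\| .
\end{equation}
Moving each state by at most $\varepsilon$ changes $\delta$ by at most
$2\varepsilon$.

\begin{lemma}[Vanishing of $\delta$]\label{lem:delta}
If $M$ is injective, then $\delta(\fam)=0$ for every finite family. For
a family of faithful states on any $M$, one has $\delta(\fam)=0$ if and
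only if $M_\fam$ is injective.
\end{lemma}
\begin{proof}
\step{Step 1: injective algebras.}
By (I1), the tuple $(\varphi_x)_x$ lies in the weak closure of the
convex set of tuples $(\varphi_xT)_x$ with $T$ matricial. Hence it lies
in the norm closure.

\step{Step 2: the expectation onto $M_\fam$.}
Steps~2 and~3 are standard in the theory of sufficiency \cite{JP,Luc};
we include the arguments. Fix a member $\psi$ of the faithful family,
and put $u^x_t=[D\varphi_x:D\psi]_t$. These unitaries generate $M_\fam$.
The identity $\sigma^\psi_r(u^x_t)=(u^x_r)^*u^x_{r+t}$ shows that
$M_\fam$ is invariant under the modular group $\sigma^\psi$. Takesaki's
theorem gives a normal conditional expectation $E:M\to M_\fam$ with
$\psi E=\psi$.

By Connes' converse theorem, $u^x$ is the cocycle of a weight $\omega_x$
on $M_\fam$ relative to $\psi|_{M_\fam}$. Then
$[D(\omega_xE):D\psi]_t=u^x_t$, so $\varphi_x=\omega_xE$. Thus $E$
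preserves every $\varphi_x$.

If $M_\fam$ is injective, apply Step~1 to the restricted family. Compose
the resulting maps with $E$ and with the inclusion into $M$. This gives
$\delta(\fam)=0$.

\step{Step 3: a map fixing the states is the identity on $M_\fam$.}
Let $T:M\to M$ be UCP, with $\varphi_xT=\varphi_x$ for all $x$. It
preserves a faithful normal state, so it is normal. By the mean ergodic
theorem \cite{KN}, its Ces\`aro means converge pointwise ultraweakly to
a normal conditional expectation $P$ onto its fixed-point algebra. This
expectation preserves all the $\varphi_x$. Their cocycles therefore
equal the cocycles of their restrictions to $P(M)$. Hence
$M_\fam\subseteq P(M)$.

\step{Step 4: pass to a limit.}
Suppose $\delta(\fam)=0$. Choose matricial maps $T_n$ with
$\varphi_xT_n\to\varphi_x$ for all $x$. A subnet converges pointwise
ultraweakly to a UCP map $T$ that fixes the states. By Step~3, $T$ is
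the identity on $M_\fam$. The maps $ET_n|_{M_\fam}$ are matricial on
$M_\fam$ and converge to the identity along this subnet. By (I1),
$M_\fam$ is injective.
\end{proof}

\subsection{An entropy gap from recovery}
We use the following theorem of Faulkner and Hollands \cite{FH}; see
also \cite{FHSW,JL}. Their bound is in terms of fidelity, and the norm
form below follows from the Fuchs--van de Graaf inequality.

\begin{proposition}[Universal recovery]\label{prop:rec}
Let $\Theta:N_1\to N_2$ be a normal UCP map between $\sigma$-finite
von Neumann algebras. Let $\beta$ be a state of $N_2$ such that $\beta$
and $\beta\Theta$ are faithful. There is a normal UCP map
$R:N_2\to N_1$, depending only on $\Theta$ and $\beta$, such that
$\beta\Theta R=\beta$ and
\[
 \|\alpha\Theta R-\alpha\|^2
 \le4\bigl(S(\alpha\rs\beta)-S(\alpha\Theta\rs\beta\Theta)\bigr)
\]
for every faithful state $\alpha$ of $N_2$ with $S(\alpha\rs\beta)<\infty$.
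\end{proposition}

\begin{proposition}[The gap]\label{prop:gap}
Let $\fam=(\varphi,\psi)$ be a pair of states. If $\delta(\fam)=0$, then
$S^-=S=S^+$ at $\fam$. If $\fam\in\mathcal P(M)$, then
\[
 S^-(\varphi\rs\psi)+\tfrac14\delta(\fam)^2
 \le S(\varphi\rs\psi)
 \le S^+(\varphi\rs\psi)-\tfrac14\delta(\fam)^2 .
\]
\end{proposition}
\begin{proof}
\step{Step 1: the case $\delta=0$.}
Let $T=\Phi\Psi$ move both states by less than $\varepsilon$. The pair
$(\rho,\sigma)=(\varphi\Phi,\psi\Phi)$ is admissible in \eqref{eq:plus},
and its entropy is at most $S^-(\varphi\rs\psi)$. So $S^+\le S^-$ at
$\fam$, and Lemma~\ref{lem:basic} gives equality throughout.

\step{Step 2: the lower extension.}
Let $\tau$ be the normalized trace of $\Mat_k$. Replace
$\Phi:\Mat_k\to M$ by $(1-t)\Phi+t\tau(\cdot)1$ and let $t\downarrow0$.
By lower semicontinuity, the supremum in \eqref{eq:minus} may be
restricted to maps with $\psi\Phi$ faithful. For such a map, let $R$ be
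the recovery map of $(\Phi,\psi)$. Then $T=\Phi R$ is matricial and
fixes $\psi$, so
\[
 \delta(\fam)^2\le\|\varphi T-\varphi\|^2
 \le4\bigl(S(\varphi\rs\psi)-S(\varphi\Phi\rs\psi\Phi)\bigr).
\]
Take the infimum over $\Phi$.

\step{Step 3: the upper extension.}
By \eqref{eq:oneshot}, $S^+(\varphi\rs\psi)$ is finite. Choose
$(\Psi_n,\rho_n,\sigma_n)$ with
\[
 \varphi_n:=\rho_n\Psi_n\to\varphi,\qquad
 \psi_n:=\sigma_n\Psi_n\to\psi,\qquad
 \limsup_nS(\rho_n\rs\sigma_n)\le S^+(\varphi\rs\psi).
\]
Mix $\rho_n$ and $\sigma_n$ with the trace, and mix $\Psi_n$ with
$\psi(\cdot)1$, using the weight $1/n$ each time. By joint convexity
these three relations are preserved. So we may assume that
$\rho_n,\sigma_n,\psi_n$ are faithful.

Let $R_n$ be the recovery map of $(\Psi_n,\sigma_n)$. The map
$T_n=R_n\Psi_n$ is matricial on $M$ and fixes $\psi_n$. Moreover,
\[
 \|\varphi_nT_n-\varphi_n\|^2\le\|\rho_n\Psi_nR_n-\rho_n\|^2
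 \le4\bigl(S(\rho_n\rs\sigma_n)-S(\varphi_n\rs\psi_n)\bigr).
\]
The left side bounds $\delta(\varphi_n,\psi_n)^2$, which tends to
$\delta(\fam)^2$. By lower semicontinuity of $S$, the upper limit of the
right side is at most $4(S^+(\varphi\rs\psi)-S(\varphi\rs\psi))$.
\end{proof}

Lemma~\ref{lem:delta} and Proposition~\ref{prop:gap} together prove
Theorem~\ref{thm:pair}.

\subsection{Two states suffice}
A non-injective algebra contains non-injective subalgebras generated by
finitely many modular orbits, but we need one generated by a single
cocycle. We first reduce the number of orbits to three. We then store
the three generators in one matrix, a device familiar from the generator
problem \cite{Pearcy,Wogen}. An algebra is called continuous if it has
no type I summand.

\begin{lemma}[A non-injective pair]\label{lem:pair}
Let $M$ be $\sigma$-finite, continuous and not injective. There is a
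pair $\fam\in\mathcal P(M)$ such that $M_\fam$ is not injective.
\end{lemma}
\begin{proof}
The unit of $M$ is a sum of three equivalent projections. Thus
$M=\Mat_3\otimes N$, and $N$ is not injective. Fix a faithful state
$\omega$ of $N$. For a finite set $F$ of self-adjoint elements of $N$,
let $N_F$ be the von Neumann subalgebra generated by the elements
$\sigma^\omega_t(x)$, $x\in F$, $t\in\R$. It is $\sigma$-finite and
countably generated, so it has separable predual.

\step{Step 1: three generators are enough.}
The algebras $N_F$ are upward directed and generate $N$. By (I2), one of
them is not injective. Choose such an $F$ of minimal cardinality, and
take $x_3\in F$. The algebra $N_{F\setminus\{x_3\}}$ is injective. By
(I3), it is generated by two self-adjoint elements $x_1,x_2$. It is
invariant under $\sigma^\omega$, so
\[
 Q:=N_{\{x_1,x_2,x_3\}}=N_F
\]
is not injective. Rescale so that $\|x_j\|\le1$.

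\step{Step 2: define the states.}
Let $d$ be an invertible diagonal density matrix in $\Mat_3$ with
distinct entries. Put
\[
 \psi=\operatorname{Tr}(d\,\cdot)\otimes\omega,\qquad
 h=\begin{pmatrix}x_1+4&1&1\\1&x_2+8&0\\1&0&x_3+12\end{pmatrix}.
\]
Let $\psi^h$ be Araki's perturbation of $\psi$ by $h$, and put
$\varphi=\psi^h/\psi^h(1)$. We use its standard properties
\cite{Araki73,OP}. The state $\varphi$ is faithful, and
$S(\varphi\rs\psi)\le2\|h\|$. The cocycle $[D\psi^h:D\psi]_t$ is the
Dyson series in the elements $\sigma^\psi_r(h)$, and its strong
derivative at $t=0$ is $ih$.

Normalizing $\psi^h$ multiplies the cocycle by scalars. Hence, for
$\fam=(\varphi,\psi)$, the algebra $M_\fam$ is generated by the orbit
$\sigma^\psi_t(h)$, $t\in\R$. In particular,
$M_\fam\subseteq\Mat_3\otimes Q$.

\step{Step 3: recover the matrix entries.}
We have $\sigma^\psi_t=\operatorname{Ad}(d^{it})\otimes\sigma^\omega_t$.
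The off-diagonal entries of $h$ are scalars, and they oscillate with
nonzero frequencies under this group. So an ultraweak cluster point of
the means $L^{-1}\int_0^L\sigma^\psi_t(h)\,dt$, as $L\to\infty$, has the
form
\[
 \operatorname{diag}(y_1+4,\ y_2+8,\ y_3+12),\qquad y_j=y_j^*,\quad\|y_j\|\le1 .
\]
This element belongs to $M_\fam$, and its three entries have disjoint
spectra. Hence $M_\fam$ contains the projections $e_{jj}\otimes1$.
Cutting $h$ by these projections gives $e_{12}\otimes1$,
$e_{13}\otimes1$ and $e_{jj}\otimes x_j$. Therefore
$M_\fam=\Mat_3\otimes Q$, which is not injective.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
\step{Step 1: injectivity implies the other conditions.}
If $M$ is injective, Lemma~\ref{lem:delta} and
Proposition~\ref{prop:gap} give (b) and (c). The same applies to
$M^{\otimes n}$, so additivity of $S$ gives (d) and (e). Also,
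\eqref{eq:limit} shows that (d) implies (b) and that (e) implies (c).

\step{Step 2: each equality implies injectivity.}
Suppose $M$ is not injective. By (I2), its continuous summand $Mz$ is
not injective. The algebras $pMp+\C(z-p)$, with $p\le z$ a
$\sigma$-finite projection, are upward directed and generate $Mz$. So
some such corner $pMp$ is not injective, and it is continuous.
Lemma~\ref{lem:pair} and Theorem~\ref{thm:pair} give a pair on $pMp$
with $S^-<S<S^+$. By Lemma~\ref{lem:basic}, the inequalities persist
when the pair is extended to $M$ by compression. Thus (b) and (c) both
fail.

\step{Step 3: the strict inequalities are generic.}
Now let $M$ also be $\sigma$-finite. On $\mathcal P(M)$, the strict
inequalities hold exactly where $\delta>0$, and this set is open.

To prove density, take $(\varphi,\psi)\in\mathcal P(M)$ and $n\ge3$.
Write $z$ as a sum of $n$ equivalent projections. One of them, $p$,
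satisfies $\varphi(p)+\psi(p)\le2/n$. Since $Mz\cong\Mat_n\otimes pMp$,
the corner $pMp$ is continuous and not injective. Choose a pair
$(\varphi_1,\psi_1)$ on it by Lemma~\ref{lem:pair}. With $q=1-p$, set
\[
 \varphi'(x)=\Bigl(1-\frac1n\Bigr)\frac{\varphi(qxq)}{\varphi(q)}
 +\frac1n\varphi_1(pxp),
\]
and define $\psi'$ in the same way.

The pair $\fam'=(\varphi',\psi')$ lies in $\mathcal P(M)$, and it tends
to $(\varphi,\psi)$ as $n\to\infty$. Its cocycle is the direct sum of
the cocycles on the two corners. So $p$ commutes with $M_{\fam'}$, and
$M_{\fam'}\,p$ is the non-injective algebra generated by the cocycle of
$(\varphi_1,\psi_1)$. By (I2), $M_{\fam'}$ is not injective. Hence
$\delta(\fam')>0$.
\qed

\section{Ensembles: superadditivity preserves the gap}

By Theorem~\ref{thm:tensor}, the gap for a pair is sublinear on tensor
powers. For ensembles it is linear, and the reason is the
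superadditivity argument of \cite{WGE} and \cite[Lemma~2.4]{Longo}.

Let $\ens=(p_x,\varphi_x)$ be a finite ensemble of faithful states of
$M$, with all $p_x>0$. Its Holevo information is the finite number
\[
 \chi(\ens)=\sum_xp_xS(\varphi_x\rs\psi),\qquad \psi=\sum_xp_x\varphi_x .
\]
Let $\chi^-(\ens)$ be the supremum of $\chi(p_x,\varphi_x\Phi)$ over UCP
maps $\Phi:\Mat_k\to M$. Let $\chi^+_\varepsilon(\ens)$ be the infimum
of $\chi(p_x,\rho_x)$ over matrix ensembles for which a normal UCP map
$\Psi:M\to\Mat_k$ satisfies $\|\rho_x\Psi-\varphi_x\|<\varepsilon$ for
all $x$. Put $\chi^+=\sup_{\varepsilon>0}\chi^+_\varepsilon$. The
ensemble $\ens^{\otimes n}$ consists of the states
$\varphi_{x_1}\otimes\dots\otimes\varphi_{x_n}$, with product
probabilities.

\begin{theorem}[A linear gap]\label{thm:ens}
One has $\chi^\pm(\ens^{\otimes n})=n\chi^\pm(\ens)$ for all $n$. Let
$\fam=(\varphi_x)$. If $M_\fam$ is injective, then
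$\chi^-(\ens)=\chi(\ens)=\chi^+(\ens)$. Otherwise
$c=\frac14\delta(\fam)^2\min_xp_x$ is positive, and
\[
 \chi^-(\ens^{\otimes n})\le n(\chi(\ens)-c),\qquad
 \chi^+(\ens^{\otimes n})\ge n(\chi(\ens)+c).
\]
\end{theorem}
\begin{proof}
For a matrix ensemble, $\chi$ is the mutual information $I(X;B)$ between
the label $X$ and the matrix system $B$. For the independent labels
$X_1,\dots,X_n$, the chain rule and monotonicity give
\begin{equation}\label{eq:super}
 \sum_jI(X_j;B)\le I(X_1\cdots X_n;B)
 \le\sum_jI\bigl(X_j;B\mid(X_i)_{i\ne j}\bigr).
\end{equation}

\step{Step 1: additivity of $\chi^+$.}
Let $(\rho_{x_1\dots x_n},\Psi)$ approximate $\ens^{\otimes n}$ within
$\varepsilon$. Fix $j$, average the states over all labels except $x_j$,
and restrict $\Psi$ to the $j$th tensor factor. The result approximates
$\ens$ within the \emph{same} $\varepsilon$, and its Holevo information
is $I(X_j;B)$. The first inequality in \eqref{eq:super} gives
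\[
 \chi^+_\varepsilon(\ens^{\otimes n})\ge n\chi^+_\varepsilon(\ens).
\]
Product approximations give
$\chi^+_{n\varepsilon}(\ens^{\otimes n})\le n\chi^+_\varepsilon(\ens)$.
Let $\varepsilon\downarrow0$ in both inequalities.

\step{Step 2: additivity of $\chi^-$.}
Let $\Phi:\Mat_k\to M^{\otimes n}$ be UCP. Fix $j$ and the labels $x_i$,
$i\ne j$. Evaluating the other tensor factors in the states
$\varphi_{x_i}$ turns $\Phi$ into a UCP map $\Mat_k\to M$. So every term
on the right of \eqref{eq:super} is at most $\chi^-(\ens)$. Product maps
give the reverse inequality.

\step{Step 3: the gap on one algebra.}
We follow the proof of Proposition~\ref{prop:gap}. Monotonicity and
lower semicontinuity give $\chi^-\le\chi\le\chi^+$. If $\delta(\fam)=0$,
Step~1 of that proof gives $\chi^+\le\chi^-$.

In Step~2 of that proof, take the recovery map $R$ of $(\Phi,\psi)$. It
does not depend on $x$. Averaging the inequality of
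Proposition~\ref{prop:rec} over $x$ gives
\[
 4c\le\sum_xp_x\|\varphi_x\Phi R-\varphi_x\|^2
 \le4\bigl(\chi(\ens)-\chi(p_x,\varphi_x\Phi)\bigr).
\]

In Step~3 of that proof, choose faithful approximating ensembles
$(p_x,\rho_{n,x})$ with maps $\Psi_n$. Take the recovery map $R_n$ of
$(\Psi_n,\sum_xp_x\rho_{n,x})$, and put
$\varphi_{n,x}=\rho_{n,x}\Psi_n$. Then
\[
 \sum_xp_x\|\varphi_{n,x}R_n\Psi_n-\varphi_{n,x}\|^2
 \le4\bigl(\chi(p_x,\rho_{n,x})-\chi(p_x,\varphi_{n,x})\bigr).
\]
The lower limit of the left side is at least $4c$. The upper limit of
the right side is at most $4(\chi^+(\ens)-\chi(\ens))$.

Thus $\chi^-+c\le\chi\le\chi^+-c$. Lemma~\ref{lem:delta} and Steps~1--2
finish the proof.
\end{proof}

By Theorem~\ref{thm:main} and Theorem~\ref{thm:pair}, every
$\sigma$-finite non-injective algebra carries a two-state ensemble with
$c>0$. Passing from its tensor powers to matrix algebras, of any size,
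loses at least $c$ nats of information per copy.

\section{States of C*-algebras}

Let $A$ be a unital C*-algebra. The relative entropy $S_A$ of two states
is Araki's entropy of their normal extensions to $A^{**}$. Define
$S^-_A$ by \eqref{eq:minus}, using UCP maps $\Mat_k\to A$.

\begin{theorem}[Characterization of nuclearity]
The algebra $A$ is nuclear if and only if $S^-_A=S_A$ on all pairs of
states.
\end{theorem}
\begin{proof}
The algebra $A$ is nuclear exactly when $A^{**}$ is injective \cite{BO}.
By Theorem~\ref{thm:main}, it suffices to show that $S^-_A$ equals the
function $S^-$ of $A^{**}$. One inequality is immediate.

For the other, let $\Phi:\Mat_k\to A^{**}$ be UCP. Its Choi matrix is a
positive element of $\Mat_k(A^{**})$. By Kaplansky's theorem, it is the
strong limit of a bounded net of positive elements of $\Mat_k(A)$. These
define completely positive maps $\Phi_i:\Mat_k\to A$ converging
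pointwise strongly to $\Phi$. Put $c_i=f(\Phi_i(1))$, where
$f(t)=\max\{1,t\}^{-1/2}$. Then $c_i\to1$ strongly and
$c_i\Phi_i(1)c_i\le1$. With $\tau$ the normalized trace, the maps
\[
 \Phi_i'(x)=c_i\Phi_i(x)c_i+\tau(x)\bigl(1-c_i\Phi_i(1)c_i\bigr)
\]
are UCP, take values in $A$, and converge pointwise strongly to $\Phi$.
Lower semicontinuity of the entropy on $\Mat_k$ gives
\[
 S(\varphi\Phi\rs\psi\Phi)\le\liminf_iS(\varphi\Phi_i'\rs\psi\Phi_i')
 \le S^-_A(\varphi\rs\psi).\qedhere
\]
\end{proof}

\end{document}
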